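\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[mathscr]{euscript}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\Sbbb}{\mathbb{S}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Dy}{\mathscr{D}}
\newcommand{\Tr}{\mathscr{T}}
\newcommand{\bdim}{\mathsf{bdim}}
\newcommand{\eg}{\mathsf{eg}}
\newcommand{\sobs}{\mathsf{sobs}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\Stw}{\Sbbb\mbox{-}\mathsf{tw}}
\newcommand{\Sbg}{\sobs(\Sbbb)\mbox{-}\mathsf{bg}}

\title{Excluding Surfaces through Bidimensionality: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

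\begin{document}
\maketitle

\begin{abstract}
\noindent Let $\Sbbb$ be a finite set of surfaces that is closed under containment. The parameter $\Stw(G)$ is the least $r$ such that $G$ has a tree decomposition in which every torso embeds in a surface of $\Sbbb$ once a set of bidimensionality at most $r$ is deleted. Thilikos and Wiederrecht proved that this parameter is large precisely when $G$ has a large Dyck-grid minor for a minimal surface outside $\Sbbb$. We give a short proof of their theorem. The lower bound follows from two elementary facts: \textsl{a Dyck-grid minor survives the deletion of a set of small bidimensionality, and it survives in some torso of every tree decomposition of small adhesion.} The first fact also lets us deduce the upper bound from the ordinary structure theorem for $K_t$-minor-free graphs, in place of the refined structure theorem used originally. All our losses are polynomial. With the bounds of Gorsky, Seweryn, and Wiederrecht, the equivalence therefore becomes polynomial.
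\end{abstract}

\section{Introduction}

Two theorems of Robertson and Seymour describe how the exclusion of a minor forces a tree-like structure. By the \textsl{Grid Theorem} \cite{RS86}, a graph without a large grid minor has a tree decomposition into small pieces. By the \textsl{Graph Minors Structure Theorem} (GMST) \cite{RS03}, a graph without a large clique minor has a tree decomposition into pieces that almost embed in surfaces of bounded Euler-genus.

Thilikos and Wiederrecht \cite{TW} placed a hierarchy of dualities between these two results. One prescribes the surfaces in which the pieces may almost embed, and their theorem names the one or two families of grids that obstruct such a decomposition. Its proof is long, and it relies on a refinement of the GMST developed for this purpose in a companion paper \cite{TW26}. This raises the following question, which we answer positively.
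\begin{equation}
\begin{minipage}{13.5cm}
\textsl{Is there a short derivation of the duality for a prescribed set of surfaces from the ordinary GMST, which gives no control over the surfaces beyond a bound on their Euler-genus?}
\end{minipage}
\end{equation}

\subsection{The duality theorem}

\paragraph{Bidimensionality.}
Graphs are finite and simple. A \emph{model} of $F$ in $G$ is a family $(S_v)_{v\in V(F)}$ of disjoint non-empty connected vertex sets of $G$, the \emph{branch sets}, such that $S_u\cup S_v$ is connected for every edge $uv$ of $F$. If a model exists, then $F$ is a \emph{minor} of $G$ and we write $F\leq G$. The model is \emph{induced} if $G$ has no edge between the branch sets of distinct non-adjacent vertices. It is \emph{$X$-rooted} if every branch set meets $X$.

The \emph{bidimensionality} $\bdim(G,X)$ is the largest $n$ such that the $(n\times n)$-grid has an $X$-rooted model in $G$. If $\bdim(G,X)\leq r$ and $G-X$ lies in a class $\mathcal{G}$, then $X$ is an \emph{$r$-bidimensional modulator} to $\mathcal{G}$.

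\paragraph{Surfaces and their obstructions.}
Every closed surface is a sphere with $\mathsf{h}\geq0$ handles and $\mathsf{c}\in\{0,1,2\}$ crosscaps. It is then denoted by $\Sigma^{(\mathsf{h},\mathsf{c})}$, and its \emph{Euler-genus} is $\eg(\Sigma^{(\mathsf{h},\mathsf{c})})=2\mathsf{h}+\mathsf{c}$. We write $\Sigma\preceq\Sigma'$ if adding handles and crosscaps to $\Sigma$ can produce $\Sigma'$. Following \cite{TW}, we add a least element to this order, the empty surface $\Sigma^{\varnothing}$, in which only the empty graph embeds.

A set $\Sbbb$ of surfaces is \emph{closed} if it is downward closed under $\preceq$. Let $\Ecal_{\Sbbb}$ be the class of graphs that embed in a member of $\Sbbb$, and let $\sobs(\Sbbb)$ be the set of $\preceq$-minimal surfaces outside $\Sbbb$. The orientable surfaces form a chain, and so do the non-orientable ones. Hence $\sobs(\Sbbb)$ has one or two elements when $\Sbbb$ is finite.

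\paragraph{The two parameters.}
In a tree decomposition $(T,\beta)$ of $G$, the \emph{adhesion sets} at a node $t$ are the sets $\beta(t)\cap\beta(t')$ with $tt'\in E(T)$. The \emph{torso} $G_t$ arises from $G[\beta(t)]$ by turning each of them into a clique. Each non-empty surface $\Sigma$ has a \emph{Dyck-grid} $\Dy^{\Sigma}_k$ of every order $k$, whose definition we recall in Section~\ref{sec:dyck}. Set
\begin{align*}
\Stw(G)&\coloneqq\min\{r\mid\text{$G$ has a tree decomposition in which every torso}\\
&\hspace{2.2cm}\text{has an $r$-bidimensional modulator to $\Ecal_{\Sbbb}$}\},\\
\Sbg(G)&\coloneqq\max\{k\mid \Dy^{\Sigma}_k\leq G\text{ for some }\Sigma\in\sobs(\Sbbb)\}.
\end{align*}
Two parameters are \emph{equivalent} if each is bounded by a function of the other. The main result of Thilikos and Wiederrecht reads as follows.

\begin{theorem}[{\cite[Theorem 1.4]{TW}}]\label{thm:main}
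If $\Sbbb$ is a finite closed set of surfaces, then $\Stw$ and $\Sbg$ are equivalent.
\end{theorem}

\subsection{Our contribution}

For $\Sbbb=\emptyset$ both parameters are infinite by convention. In all other cases we prove Theorem~\ref{thm:main} in the following quantitative form. Here $\poly$ stands for a polynomial with absolute coefficients and degree.

\begin{theorem}\label{thm:quant}
Let $g\geq0$ and let $\Sbbb$ be a non-empty closed set of surfaces of Euler-genus at most $g$. For every graph $G$, the numbers $r=\Stw(G)$ and $k=\Sbg(G)$ satisfy
\[
k=\Ocal_{\Sbbb}\big((r+1)^5\big)\qquad\text{and}\qquad r\leq\poly(g+k).
\]
\end{theorem}

We call these the \emph{lower bound} and the \emph{upper bound} on $\Stw$.

In \cite{TW}, the lower bound uses half-integral packings, two auxiliary variants of the Dyck-grid, separate analyses of handles and crosscaps, crossed grids, and the Flat Wall Theorem. It gives the exponent $480$. We replace all of this by one routing in a planar grid and one application of the Helly property of subtrees.

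The upper bound in \cite{TW} imports the structure theorem of \cite{TW26}. That theorem is obtained by extending the proof of the GMST by Kawarabayashi, Thomas, and Wollan \cite{KTW}, and it also needs a version of Dyck's theorem for grids and a local-to-global argument. We need none of these steps. The resulting bound in \cite{TW} is $2^{2^{\Ocal(g)}\poly(k)}$, and a polynomial equivalence is anticipated there without proof.

\paragraph{What we assume.}
We use no result of \cite{TW} or \cite{TW26}. Our two substantial inputs are classical theorems of Robertson and Seymour:
\begin{itemize}
\item large face-width forces any given graph on the same surface as a minor (Proposition~\ref{prop:fw});
\item the GMST for $K_t$-minor-free graphs (Proposition~\ref{prop:gmst}), needed only for the upper bound.
\end{itemize}
An input of the second kind is to be expected, since Theorem~\ref{thm:main} itself implies a structure theorem for $K_t$-minor-free graphs. We also quote two well-known facts on embedded graphs, Propositions~\ref{prop:aby} and~\ref{prop:radius}. The polynomial versions of the two inputs, due to Gorsky, Seweryn, and Wiederrecht \cite{GSW}, serve only to make the upper bound polynomial. For Theorem~\ref{thm:main} the original versions suffice.

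\subsection{Overview of the proof}

Section~\ref{sec:dyck} introduces Dyck-grids, and Section~\ref{sec:vortex} shows that vortices have small bidimensionality. In Section~\ref{sec:lower} we prove that Dyck-grids survive modulators and clique-sums, which gives the lower bound.

For the upper bound, in Section~\ref{sec:upper}, we take a torso provided by the GMST and cut its surface along short curves until every piece is spherical or has large face-width. A piece of the second kind contains a large Dyck-grid for its surface. By the modulator lemma of the \textsl{lower} bound, this remains true after the vortices are deleted. The remaining difficulty is that a minor of a torso need not be a minor of $G$. Here Euler's formula helps: in an embedded graph, every model of a triangulation of the same surface is induced, and induced models of subdivided graphs do lift to $G$. Hence only surfaces of $\Sbbb$ can occur. Section~\ref{sec:together} combines the two bounds.

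\section{Surfaces and Dyck-grids}\label{sec:dyck}

We write $[n]=\{1,\ldots,n\}$. Embeddings and curves are piecewise linear. The \emph{face-width} of a graph embedded in a surface of positive Euler-genus is the least number of vertices on a non-contractible simple closed curve that meets the graph only in vertices.

\begin{proposition}[\cite{RS88}]\label{prop:fw}
There is a non-decreasing function $\varphi(g,n)$ with the following property. If $1\leq\eg(\Sigma)\leq g$, then every graph\footnote{It is immaterial whether this graph is required to be connected. Components lying in a disk that avoids the rest of the graph can be discarded without changing the face-width.} embedded in $\Sigma$ with face-width at least $\varphi(g,n)$ contains as a minor every graph on at most $n$ vertices that embeds in $\Sigma$.
\end{proposition}

By \cite[Theorem 15.11]{GSW}, we may take $\varphi$ to be a polynomial.

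\begin{proposition}[\cite{ABY}, see also \cite{FHRR}]\label{prop:aby}
There are projective-planar graphs of arbitrarily large orientable genus.
\end{proposition}

\subsection{Cycles, lines, and strips}

Let $\Sigma=\Sigma^{(\mathsf{h},\mathsf{c})}$ and $k\geq1$. Take the Cartesian product of a cycle of length $4k(1+\mathsf{h}+\mathsf{c})$ and a path on $k$ vertices. This cylinder consists of \emph{cycles} $C_1,\ldots,C_k$, in this order, and of paths from $C_1$ to $C_k$, the \emph{rails}. Going around the cylinder, divide the rails into $1+\mathsf{h}+\mathsf{c}$ sectors, and divide each sector into four \emph{bundles} of $k$ consecutive rails.

In every sector except the first, pair the first bundle with the third and the second with the fourth. For each pair and each $j\in[k]$, add an edge between the ends on $C_1$ of the $j$-th rail of one bundle and the $j'$-th rail of the other. Here $j'=k+1-j$ in the $\mathsf{h}$ sectors following the first, and $j'=j$ in the last $\mathsf{c}$ sectors. The result is the \emph{Dyck-grid} $\Dy^{\Sigma}_k$ of \cite{TW,TW26}. We let $\Dy^\Sigma_0$ be the empty graph.

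A \emph{line} is either a rail of the first sector or a path formed by two rails and the added edge between them. A \emph{strip} consists of the $k$ lines that meet a given bundle. Together with the cycle edges between consecutive lines, a strip forms a planar grid whose columns are its lines. To \emph{shorten} a line to some of the cycles is to replace it by its minimal subpath containing all its vertices on these cycles. The following is immediate from the construction.

\begin{observation}\label{obs:select}
Choose $k'$ of the cycles of $\Dy^\Sigma_k$ and $k'$ lines from each strip, and shorten these lines to the chosen cycles. The union of the chosen cycles and shortened lines is a subdivision of $\Dy^\Sigma_{k'}$.
\end{observation}

To embed $\Dy^\Sigma_k$ in $\Sigma$, draw the cylinder in a disk bounded by $C_1$. Draw the added edges in bands attached to this disk, using two interlaced untwisted bands for each handle and one twisted band for each crosscap. The disk with its bands has one boundary component, and capping it gives $\Sigma$. For $k\geq2$ the two extreme edges of each band can be drawn as its sides, so every face is a disk bounded by a cycle.

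The next property was derived in \cite{TW26} from a theorem of Gavoille and Hilaire \cite{GH}. It also follows quickly from Proposition~\ref{prop:fw}.

\begin{lemma}\label{lem:universal}
If $1\leq\eg(\Sigma)\leq g$, then every graph on at most $n$ vertices that embeds in $\Sigma$ is a minor of $\Dy^\Sigma_{\varphi(g,n)}$.
\end{lemma}

\begin{proof}
It suffices to show that $\Dy^\Sigma_k$ has face-width at least $k$. Suppose that a simple closed curve meets the graph only in vertices, and in fewer than $k$ of them. Then it avoids some cycle $C_i$ and one line through each band. Shorten these lines to $C_i$. The disk bounded by $C_i$, together with these paths, is a spine of the disk with its bands. Hence the union of $C_i$ and the paths has two faces, both open disks. The curve lies in one of them and is contractible.
\end{proof}

\subsection{Triangulated Dyck-grids}

For $k\geq2$, let $\Tr^\Sigma_k$ be the barycentric subdivision of the embedded graph $\Dy^\Sigma_k$. Its vertices are the vertices, edges, and faces of $\Dy^\Sigma_k$, and adjacency is incidence. As the faces of $\Dy^\Sigma_k$ are bounded by cycles, $\Tr^\Sigma_k$ is a simple triangulation of $\Sigma$ in which every triangle bounds a face. The \emph{$1$-subdivision} of a graph is obtained by subdividing each edge once. Note that the $1$-subdivision of $\Dy^\Sigma_k$ is an induced subgraph of $\Tr^\Sigma_k$.

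\begin{lemma}\label{lem:euler}
Let $\Sigma$ be a non-empty surface and $k\geq2$.
\begin{enumerate}
\item[(a)] Every model of $\Tr^\Sigma_k$ in a graph that embeds in $\Sigma$ is induced.
\item[(b)] If $\Tr^\Sigma_k$ embeds in a surface $\Sigma'$ with $\eg(\Sigma')\leq\eg(\Sigma)$, then $\Sigma'=\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Euler's formula, a graph on $n\geq4$ vertices embedded in $\Sigma'$ has at most $3(n+\eg(\Sigma')-2)$ edges, with equality exactly for triangulations. So no edge can be added to $\Tr^\Sigma_k$ without destroying embeddability in $\Sigma$. This gives (a). In (b), it follows that the Euler-genera are equal and that the embedding in $\Sigma'$ is a triangulation, with as many faces as the one in $\Sigma$. Thus in both embeddings the faces correspond to all the triangles of the graph, and the two surfaces are homeomorphic.
\end{proof}

\begin{lemma}\label{lem:nonembed}
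If $\Sigma\not\preceq\Sigma'$, then some $\Dy^\Sigma_k$ does not embed in $\Sigma'$.
\end{lemma}

\begin{proof}
We may assume that $\Sigma'$ is non-empty, so $\eg(\Sigma)\geq1$. By Lemma~\ref{lem:universal}, it suffices to find any graph that embeds in $\Sigma$ but not in $\Sigma'$. If $\eg(\Sigma')\leq\eg(\Sigma)$, use Lemma~\ref{lem:euler}(b). Otherwise $\Sigma\not\preceq\Sigma'$ forces $\Sigma$ to be non-orientable and $\Sigma'$ to be orientable, and we use Proposition~\ref{prop:aby}.
\end{proof}

\section{Bidimensionality and almost embeddings}\label{sec:vortex}

\subsection{Almost embeddings}

A path of an embedded graph is \emph{facial} if it lies on the boundary of a closed disk that is otherwise disjoint from the graph. This disk can be chosen arbitrarily close to the path, and subpaths of facial paths are facial.

Let $p\geq1$ and let $\Sigma$ be a non-empty surface with $\eg(\Sigma)\leq p$. A \emph{$p$-frame} in $\Sigma$ consists of a graph $J$ embedded in $\Sigma$, at most $p$ disjoint facial paths of $J$, called \emph{rims}, and a set $B_x$ for each $x\in V(J)$. The sets $B_x$ may contain vertices outside $J$. We write $R$ for the set of vertices on the rims and put
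\[
W\coloneqq\bigcup_{x\in R}B_x,\qquad P_v\coloneqq\{x\in V(J)\mid v\in B_x\}.
\]
We require that
\begin{itemize}
\item $x\in B_x$ and $|B_x|\leq p$ for all $x\in V(J)$, with $B_x=\{x\}$ if $x\notin R$, and
\item for every $v\in W$, the set $P_v$ is the vertex set of a subpath of a rim.
\end{itemize}
Thus $W\cap V(J)=R$, and $P_v=\{v\}$ for $v\in V(J)\setminus R$. Let $J^+$ be the union of $J$ and the complete graphs on the sets $B_x$. A graph $H$ is \emph{$p$-almost embeddable} in $\Sigma$ if $H-A$ is a subgraph of $J^+$ for some $p$-frame in $\Sigma$ and some set $A\subseteq V(H)$ of at most $p$ \emph{apices}. This property passes to subgraphs.

The customary notion of almost embedding yields such a frame. There $H-A$ is the union of an embedded graph and disjoint vortices. Each vortex is attached at vertices $x_1,\ldots,x_s$ lying in this order around its own empty disk, and has a path decomposition $(B_{x_1},\ldots,B_{x_s})$ of bounded width with $x_j\in B_{x_j}$. We obtain a rim by drawing the path $x_1\ldots x_s$ along the boundary of the disk, rerouting any of its edges that are already present. So $W$ is the set of vortex vertices.

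\begin{proposition}[GMST \cite{RS03}]\label{prop:gmst}
For every $t$ there is a $p$ such that every $K_t$-minor-free graph has a tree decomposition in which each torso is $p$-almost embeddable in some surface of Euler-genus at most $p$.
\end{proposition}

By \cite{GSW}, we may take $p\leq\poly(t)$.

\subsection{The bidimensionality of vortices}

The next lemma plays the role of \cite[Lemma 3.9]{TW}. It has the same two ingredients: embedded graphs of small radius have small treewidth, and vortices can be put back into a tree decomposition, as in \cite{Grohe}. We shorten the argument by contracting onto the rims and treating all vortices at once.

\begin{proposition}[\cite{Eppstein}, see also \cite{DMW}]\label{prop:radius}
A graph of Euler-genus at most $g$ in which some vertex is adjacent to all others has treewidth $\Ocal(g+1)$.
\end{proposition}

\begin{lemma}\label{lem:vortex}
Every $p$-frame satisfies $\bdim(J^+,W)=\Ocal(p^2)$. Every graph that is $p$-almost embeddable in $\Sigma$ has an $\Ocal(p^2)$-bidimensional modulator to $\Ecal_{\{\Sigma\}}$.
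\end{lemma}

\begin{proof}
Add to $J$ a vertex $z$ with neighbourhood $R$. The resulting graph $J+z$ has Euler-genus at most $3p$. Indeed, we can place a new vertex next to each rim and join it to that rim, connect the new vertices by a path using one handle per edge, and contract this path.

Consider a $W$-rooted model $(S_u)$ of the $(n\times n)$-grid in $J^+$. Delete the vertices outside $W$ that lie in no branch set, and contract each component of each $J^+[S_u\setminus W]$ into a neighbour in $S_u\cap W$. Every edge with an end outside $W$ belongs to $J$, so these operations take place in $J$. They turn $J$ into a graph $J'$ with vertex set $R$ that contains the rims. The grid is a minor of the union of $J'$ and the cliques $B_x$, $x\in R$.

Since $J'+z\leq J+z$, Proposition~\ref{prop:radius} gives a tree decomposition of $J'$ of width $\Ocal(p)$. In every bag, replace each vertex $x$ by $B_x$. As $P_v$ is connected in $J'$ for all $v\in W$, we obtain a tree decomposition of the above union, of width $\Ocal(p^2)$. Hence $n=\Ocal(p^2)$.

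Now let $H-A\subseteq J^+$ with $|A|\leq p$, and put $X=A\cup(W\cap V(H))$. Then $H-X\subseteq J$ embeds in $\Sigma$. In an $X$-rooted model of the $(n\times n)$-grid in $H$, at least $n-p$ rows and $n-p$ columns have no branch set meeting $A$. If $n>p$, they yield a $W$-rooted model of the $((n-p)\times(n-p))$-grid in $J^+$. So $\bdim(H,X)=\Ocal(p^2)$.
\end{proof}

As in \cite{TW}, modulators bound the size of cliques, and therefore of adhesion sets.

\begin{observation}\label{obs:clique}
If $H$ has an $r$-bidimensional modulator $X$ to the graphs of Euler-genus at most $g$, then every clique of $H$ has fewer than $(r+1)^2+g+5$ vertices.
\end{observation}

Indeed, a clique has fewer than $(r+1)^2$ vertices in $X$ and, by Euler's formula, at most $g+5$ outside $X$.

\section{The lower bound}\label{sec:lower}

Throughout this section $\Sigma$ is a non-empty surface.

\subsection{Dyck-grids survive modulators}

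We start with a variant of a lemma of Demaine, Fomin, Hajiaghayi, and Thilikos \cite{DFHT}, which is also used in \cite{TW}. Our variant counts columns instead of vertices and needs no margin at the left or right. This lets us treat all strips alike.

\begin{lemma}\label{lem:columns}
Let $\ell\geq1$, let $\Gamma$ be a rectangular grid, and let $X\subseteq V(\Gamma)$. If at least $2\ell^3$ columns meet $X$ outside the first $\ell$ and the last $\ell$ rows, then $\bdim(\Gamma,X)\geq\ell$.
\end{lemma}

\begin{proof}
Choose $x_1,\ldots,x_{\ell^2}\in X$ outside these rows, ordered from left to right, with at least $\ell$ columns strictly between any two consecutive ones. For $j=(s-1)\ell+i$ with $s,i\in[\ell]$, let $I_j$ be the vertical path on $\ell$ vertices whose $i$-th vertex from the top is $x_j$.

Join $I_j$ to $I_{j+1}$ by $\ell$ disjoint paths that respect the order from top to bottom. To do so, let each path run horizontally, except for one vertical segment in an intermediate column of its own. The lower paths turn first if $I_{j+1}$ is lower than $I_j$, and the upper paths turn first otherwise.

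By concatenation we get disjoint paths $L_1,\ldots,L_\ell$, where $L_i$ visits the $i$-th vertices of $I_1,\ldots,I_{\ell^2}$ in order. Partition each $L_i$ into $\ell$ subpaths, the $s$-th of which meets the paths $I_j$ with $(s-1)\ell<j\leq s\ell$. This subpath contains $x_{(s-1)\ell+i}$. The $\ell^2$ subpaths form an $X$-rooted model of the $(\ell\times\ell)$-grid, whose vertical edges are supplied by the paths $I_j$.
\end{proof}

\begin{lemma}\label{lem:modulator}
If $\Dy^\Sigma_{k+6(r+1)^3}\leq G$ and $\bdim(G,X)\leq r$, then $\Dy^\Sigma_k\leq G-X$.
\end{lemma}

\begin{proof}
Let $\ell=r+1$ and $n=k+6\ell^3$. Fix a model of $\Dy^\Sigma_n$ in $G$, and let $X'$ be the set of vertices of $\Dy^\Sigma_n$ whose branch sets meet $X$. Then $\bdim(\Dy^\Sigma_n,X')<\ell$ and $\Dy^\Sigma_n-X'\leq G-X$.

Cutting the cylinder open between two consecutive rails gives a grid whose rows are the rails and whose columns span the cycles. Do this at two opposite places. There are at least $4\ell$ rails, so in one of the two grids any given rail is outside the first $\ell$ and the last $\ell$ rows. By Lemma~\ref{lem:columns}, $X'$ meets fewer than $4\ell^3$ cycles. Hence we can choose $k$ cycles among $C_{\ell+1},\ldots,C_{n-\ell}$ that avoid $X'$.

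By Lemma~\ref{lem:columns} again, each strip has $k$ lines that avoid $X'$ except possibly in their first $\ell$ and last $\ell$ vertices. These vertices disappear when we shorten the lines to the chosen cycles. Observation~\ref{obs:select} now gives $\Dy^\Sigma_k\leq\Dy^\Sigma_n-X'$.
\end{proof}

\subsection{Dyck-grids survive clique-sums}

The next proof uses the Helly argument familiar from brambles \cite{ST}.

\begin{lemma}\label{lem:sum}
Let $m\geq1$ and let $(T,\beta)$ be a tree decomposition of $G$ whose adhesion sets have fewer than $m$ vertices. If $\Dy^\Sigma_{mk}\leq G$, then $\Dy^\Sigma_k\leq G_t$ for some node $t$.
\end{lemma}

\begin{proof}
Group the cycles of $\Dy^\Sigma_{mk}$, and the rails of each bundle, into runs of $m$ consecutive ones. This partitions the vertices into $(m\times m)$-blocks, which form a model of $\Dy^\Sigma_k$. Composing it with a model of $\Dy^\Sigma_{mk}$ in $G$ gives a model $(S_v)$ of $\Dy^\Sigma_k$ in $G$.

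No set $Z$ of fewer than $m$ vertices meets all paths between two sets $S_u$ and $S_v$. Indeed, one of the $m$ cycles through the block of $u$, and one of the $m$ rails through the block of $v$, have all their branch sets disjoint from $Z$, and every cycle meets every rail.

It follows that the subtrees $\{t\mid\beta(t)\cap S_v\neq\emptyset\}$ of $T$ pairwise intersect, since otherwise an adhesion set would be such a set $Z$. By the Helly property, some bag $\beta(t)$ meets every $S_v$. If $S$ is connected in $G$ and meets $\beta(t)$, then $S\cap\beta(t)$ is connected in $G_t$, because a path that leaves $\beta(t)$ returns through the same adhesion set. Apply this to the sets $S_v$, and to $S_u\cup S_v$ for each edge $uv$. We conclude that the sets $S_v\cap\beta(t)$ form a model of $\Dy^\Sigma_k$ in $G_t$.
\end{proof}

\begin{lemma}\label{lem:lower}
For $\Sbbb$ and $g$ as in Theorem~\ref{thm:quant}, $\Stw(G)\leq r$ implies $\Sbg(G)=\Ocal_{\Sbbb}((r+1)^5)$.
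\end{lemma}

\begin{proof}
Let $\Sigma\in\sobs(\Sbbb)$. As $\Sbbb$ is finite and closed, Lemma~\ref{lem:nonembed} gives a $k_0$, depending only on $\Sbbb$, with $\Dy^\Sigma_{k_0}\notin\Ecal_{\Sbbb}$. Take a tree decomposition witnessing $\Stw(G)\leq r$. By Lemma~\ref{lem:modulator}, no torso has $\Dy^\Sigma_{k_0+6(r+1)^3}$ as a minor. By Observation~\ref{obs:clique} and Lemma~\ref{lem:sum}, $G$ therefore has no $\Dy^\Sigma_k$ minor for
\[
k=\big((r+1)^2+g+5\big)\big(k_0+6(r+1)^3\big).\qedhere
\]
\end{proof}

\section{The upper bound}\label{sec:upper}

\subsection{Lifting minors from torsos}

Some refinements of the GMST ensure that the embedded part of each torso is a minor of the graph; see \cite{TW26} and compare \cite{GSTW}. For us a weaker property suffices, and it can be arranged for any tree decomposition. The normalization in the first half of the proof is folklore; see for instance \cite{BP}.

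\begin{lemma}\label{lem:lift}
Let $G$ be a connected graph with a tree decomposition whose torsos lie in a class $\mathcal{G}$ closed under subgraphs. Then $G$ has such a tree decomposition in which every torso $G_t$ has a (possibly empty) clique $Z_t$ with the following property: if the $1$-subdivision of a graph $F$ has an induced model in $G_t-Z_t$, then $F\leq G$.
\end{lemma}

\begin{proof}
Root the given decomposition $(T,\beta)$. Let $U_t$ be the set of vertices that occur only in bags at or below $t$. The new nodes are the pairs $(t,C)$, where $C$ is the vertex set of a component of $G[U_t]$. The bag of $(t,C)$ is $\beta(t)\cap(C\cup N_G(C))$. The parent of $(s,D)$ is the pair $(t,C)$ where $t$ is the parent of $s$ and $C\supseteq D$.

For a vertex $v$, let $t_v$ be the highest node of $T$ whose bag contains $v$, and let $C_v$ be the component of $G[U_{t_v}]$ containing $v$. Then $v$ lies in the bag of $(t_v,C_v)$, and if it lies in any other new bag, then it also lies in the parent bag. For an edge $uv$ we may assume that $t_v$ is at or below $t_u$, and then both ends lie in the bag of $(t_v,C_v)$. So we have a tree decomposition. The adhesion set between $(s,D)$ and its parent $(t,C)$ is $N_G(D)$, a subset of $\beta(s)\cap\beta(t)$. Hence the new torsos are subgraphs of the old ones.

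Fix a new node. Let $H$ be its torso and $Z$ the adhesion set towards its parent, with $Z=\emptyset$ at the root. The sets $D$ of its children are connected, pairwise disjoint, and disjoint from $V(H)$. Each $N_G(D)$ is a clique of $H$, and every edge of $H-Z$ that is not an edge of $G$ lies in one of these cliques.

Let $(S_x)_{x\in V(F)\cup E(F)}$ be an induced model of the $1$-subdivision of $F$ in $H-Z$. Obtain $S_x^+$ from $S_x$ by adding every such set $D$ that has a neighbour in $S_x$. Then $S_x^+$ is connected in $G$, and so is $S_u^+\cup S_e^+\cup S_v^+$ for each edge $e=uv$ of $F$. As the model is induced, two of the sets $S_x^+$ can intersect only if they belong to an edge and one of its ends. For each $e=uv$, take a shortest path from $S_u^+$ to $S_v^+$ in $G[S_u^+\cup S_e^+\cup S_v^+]$. Its interior lies in $S_e^+\setminus(S_u^+\cup S_v^+)$. These interiors and the sets $S_v^+$, $v\in V(F)$, are thus pairwise disjoint, and $F\leq G$.
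\end{proof}

\subsection{Reducing the surface}

Cutting an almost embedding along short non-contractible curves is a standard technique; see \cite{DKMW,GSTW}. In our version the cutting can ignore the vortices, because Lemma~\ref{lem:modulator} removes them afterwards.

\begin{lemma}\label{lem:cut}
For all $p\geq1$ and $n\geq2$ there is a $p'\leq\poly(p+n)$ such that the following holds. If $H$ is $p$-almost embeddable in some surface, then $H$ has a tree decomposition in which each torso is $p'$-almost embeddable in a surface $\Sigma$ with $\eg(\Sigma)\leq p$, where either $\Sigma$ is the sphere or $\Tr^\Sigma_n$ has an induced model in $H$.
\end{lemma}

\begin{proof}
Let $r=\Ocal(p^2)$ be the bound on $\bdim(J^+,W)$ from Lemma~\ref{lem:vortex}. By Lemma~\ref{lem:universal} and Proposition~\ref{prop:fw}, there are positive integers $m,\rho\leq\poly(p+n)$ such that, whenever $1\leq\eg(\Sigma)\leq p$,
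\begin{itemize}
\item $\Tr^\Sigma_n\leq\Dy^\Sigma_m$, and
\item every graph embedded in $\Sigma$ with face-width at least $\rho$ has $\Dy^\Sigma_{m+6(r+1)^3}$ as a minor.
\end{itemize}
Set $p'=3p^2\rho$. Take a $p$-frame and an apex set $A$ with $H-A\subseteq J^+$. After deleting the vertices and edges of $J-R$ that are not in $H-A$, we may assume that $J-R$ is an induced subgraph of $H$.

\medskip\noindent\emph{Cutting.}
We maintain a set $Y\subseteq V(J)$ and write $J-Y$ as a disjoint union of graphs $K_1,\ldots,K_s$, each $K_i$ embedded in a surface $\Sigma_i$. Initially $Y=\emptyset$ and $K_1=J$. Suppose that some $\Sigma_i$ has a non-contractible simple closed curve that meets $K_i$ only in vertices, and in fewer than $\rho$ of them. Move these vertices to $Y$, cut $\Sigma_i$ along the curve, and cap the holes with disks.

This replaces $\Sigma_i$ by one surface of smaller Euler-genus, or by two surfaces whose Euler-genera are positive and sum to $\eg(\Sigma_i)$. In both cases $\sum_i\max\{2\eg(\Sigma_i)-1,0\}$ decreases. So the process stops after at most $2p$ steps. At that point $|Y|\leq2p\rho$, and for each $i$ either $\Sigma_i$ is the sphere or $K_i$ has face-width at least $\rho$.

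\medskip\noindent\emph{The surfaces.}
Suppose that $\Sigma_i$ is not the sphere. We have $\bdim(K_i,R\cap V(K_i))\leq\bdim(J^+,W)\leq r$. By the choice of $m$ and $\rho$ and by Lemma~\ref{lem:modulator},
\[
\Tr^{\Sigma_i}_n\leq\Dy^{\Sigma_i}_m\leq K_i-R.
\]
By Lemma~\ref{lem:euler}(a), the resulting model of $\Tr^{\Sigma_i}_n$ is induced in $K_i-R$. This graph is an induced subgraph of $J-R$, and hence of $H$.

\medskip\noindent\emph{The decomposition.}
Let $B_Y=\bigcup_{y\in Y}B_y$ and $A'=A\cup(B_Y\cap V(H))$, so that $|A'|\leq p'$. For $v\in V(H)\setminus A'$, the set $P_v$ is connected in $J-Y$. Thus the sets
\[
V_i=\{v\in V(H)\setminus A'\mid P_v\subseteq V(K_i)\},\qquad i\in[s],
\]
partition $V(H)\setminus A'$. If $uv$ is an edge of $H-A'$, then $P_u$ and $P_v$ intersect or are adjacent in $J$, so $u$ and $v$ lie in the same $V_i$. Therefore the bags $A'\cup V_i$, arranged along a path, form a tree decomposition of $H$. Deleting $A'$ from its $i$-th torso leaves $H[V_i]$.

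It remains to make $K_i$ into a $p'$-frame. Deleting $Y$ splits the old rims into at most $p+|Y|\leq p'$ paths, and we take those in $K_i$ as rims. They are facial, since cutting does not affect a small neighbourhood of $J-Y$. For $x\in V(K_i)$, replace $B_x$ by $(B_x\setminus B_Y)\cup\{x\}$. For a vertex $v$ of these new sets, $P_v$ is unchanged if $v\notin B_Y$ and becomes $\{v\}$ otherwise. So we have a $p'$-frame in $\Sigma_i$, and $H[V_i]\subseteq K_i^+$.
\end{proof}

\subsection{Excluding the Dyck-grids of the obstructions}

\begin{lemma}\label{lem:upper}
Let $\Sbbb$ be a closed set of surfaces of Euler-genus at most $g$ that contains the sphere. If $\Sbg(G)<k$, then $G$ has a tree decomposition whose torsos are $\poly(g+k)$-almost embeddable in surfaces of $\Sbbb$.
\end{lemma}

\begin{proof}
We may assume that $G$ is connected. Every $\Sigma\in\sobs(\Sbbb)$ has Euler-genus at most $g+2$, so $\Dy^\Sigma_k$ has at most $N=4k^2(g+3)$ vertices. In particular, $G$ has no $K_N$ minor. By Proposition~\ref{prop:gmst} and Lemma~\ref{lem:lift}, $G$ has a tree decomposition $(T,\beta)$ with $p$-almost embeddable torsos, where $p\leq\poly(N)$, and with cliques $Z_t$ as in Lemma~\ref{lem:lift}. By Lemma~\ref{lem:vortex} and Observation~\ref{obs:clique}, $|Z_t|=\Ocal(p^4)$.

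Apply Lemma~\ref{lem:cut} to each graph $G_t-Z_t$, with $n=\max\{2,\varphi(p,N)\}$. Suppose that one of the resulting surfaces, say $\Sigma'$, is not in $\Sbbb$. Then it is not the sphere. So $G_t-Z_t$ has an induced model of $\Tr^{\Sigma'}_n$, and hence of the $1$-subdivision of $\Dy^{\Sigma'}_n$. Choose $\Sigma\in\sobs(\Sbbb)$ with $\Sigma\preceq\Sigma'$. As $\Dy^\Sigma_k$ embeds in $\Sigma'$, Lemmas~\ref{lem:universal} and~\ref{lem:lift} give
\[
\Dy^\Sigma_k\leq\Dy^{\Sigma'}_n\leq G,
\]
a contradiction. So all the resulting surfaces belong to $\Sbbb$.

Add $Z_t$ to all bags and apex sets of the decomposition of $G_t-Z_t$. This gives a tree decomposition of $G_t$ whose torsos are as required. For each edge $tt'$ of $T$, the set $\beta(t)\cap\beta(t')$ is a clique in both $G_t$ and $G_{t'}$, so it lies in a bag of each of the two decompositions. Join the two corresponding nodes by an edge. The result is a tree decomposition of $G$ whose torsos are subgraphs of those just obtained.
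\end{proof}

\section{Combining the bounds}\label{sec:together}

\begin{proof}[Proof of Theorems~\ref{thm:quant} and~\ref{thm:main}]
The lower bound is Lemma~\ref{lem:lower}. For the upper bound, let $k=\Sbg(G)$. If $\Sbbb$ contains the sphere, apply Lemma~\ref{lem:upper} with $k+1$, and then Lemma~\ref{lem:vortex} to each torso.

Otherwise $\Sbbb=\{\Sigma^\varnothing\}$, and the only obstruction is the sphere. Its Dyck-grid of order $j$ is a minor of the $(3j\times3j)$-grid: use the $j$ outermost concentric cycles and the $j$ middle rows and columns. Hence $\bdim(G,V(G))<3(k+1)$. The decomposition with one bag and the modulator $V(G)$ shows that $\Stw(G)<3(k+1)$.
\end{proof}

Taking for $\Sbbb$ all surfaces of Euler-genus at most $g$ gives the genus version \cite[Theorem 1.2]{TW}. The proof also gives the version of the duality that is stated with apices and vortices. Suppose that $\Sbbb$ contains the sphere, and consider the least $p$ for which $G$ has a tree decomposition whose torsos are $p$-almost embeddable in surfaces of $\Sbbb$. By Lemmas~\ref{lem:vortex}, \ref{lem:lower}, and~\ref{lem:upper}, this parameter is polynomially equivalent to both $\Stw$ and $\Sbg$.

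\section{Discussion}

In \cite{TW}, bidimensionality serves to state the structure theorem without apices and vortices. In the proof above it also does part of the work: once Dyck-grids are known to survive modulators, vortices can be disregarded in deciding which surfaces may occur.

\paragraph{Parametric dependencies.}
The exponent $5$ in Theorem~\ref{thm:quant} is the sum of the exponents in Observation~\ref{obs:clique} and Lemma~\ref{lem:columns}. If $\Sbbb$ contains the sphere, it cannot be lowered below $2$. Indeed, $\Dy^\Sigma_k$ becomes planar when the $\Ocal_\Sigma(k)$ vertices of $C_1$ are deleted, and a set of this size has bidimensionality $\Ocal_\Sigma(\sqrt{k})$. We leave the optimal exponent open. The degree of our upper bound is large, as it inherits the degrees of the polynomials in \cite{GSW}.

\paragraph{Algorithms.}
Besides the duality theorem, \cite{TW} provides an algorithm that finds a Dyck-grid or a decomposition, as well as extra normalizations of the decomposition intended for algorithmic use. We have not addressed these additions.

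\end{document}
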